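\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
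\newtheorem{oproblem}[theorem]{Open Problem}

\begin{document}

\title{The homotopy type of the image of a perturbed multi-germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58K15; Secondary 58K60, 32S30, 55P15}
\keywords{Disentanglements, multi-germs, bouquet theorem, multiple points}

\begin{abstract}
We determine the homotopy type of the image of any perturbation of an
$\eqA$-finite multi-germ $f:(\CC^n,S)\to(\CC^p,0)$, $n<p$, of any corank and with
any number of branches. It is the wedge of some spheres with an explicit complex,
built from the points that have many preimages. In particular, the image of a
stable perturbation is always a wedge of spheres, which settles a problem left
open by Houston. For $p\leq 2n$, we show that the same holds for all
perturbations of all such germs if, and only if, $p-n$ divides $p$. For instance,
every finitely presented group is the fundamental group of such an image when
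$(n,p)=(3,5)$. We also prove a homotopical Kato--Matsumoto theorem for
non-isolated instabilities.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the topology of the image of a holomorphic map near an
instability. If $f_t$ is a perturbation of a finitely determined germ
$f:(\CC^n,S)\to(\CC^p,0)$, $n<p$, its image $Y_t$ in a small ball is the analogue
of a Milnor fibre. It is called the \emph{disentanglement} of $f$ when $f_t$ is
stable. The basic question is whether Milnor's bouquet theorem holds for it. Our
terminology on stability, unfoldings and $\eqA$-finiteness is that of \cite{MNB}.

When $p=n+1$ the image is a hypersurface, and it is a wedge of $n$-spheres by work
of Mond and Siersma \cite{Mo,Si} (see \cite{CMW} for multi-germs). For $p>n+1$,
Goryunov and Mond computed the rational cohomology in corank one \cite{GM}, and
Houston proved that the disentanglement of a \emph{mono-germ} is a wedge of
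spheres of various dimensions \cite{H97}. That theorem is sometimes quoted for
multi-germs, but Houston himself records their case as open
\cite[Section~3]{H10}. He computed their rational cohomology in corank one
\cite[Theorem~3.1]{H10}, and obtained a bouquet under an additional hypothesis
\cite[Theorem~3.1]{H08}. A large number of branches creates further spheres, of
lower dimension, which are absent from the latter statement. The difficulty is
that the other cells could be attached to them in an essential way.

Two more general situations have been studied in homology. Giménez Conejero
\cite{GC} considered unstable perturbations in corank one, and found that they can
have homology in degrees where the disentanglement has none. Peñafort Sanchis and
Zach \cite{PZ}, and Liu, Peñafort Sanchis and Zach \cite{LPZ}, bounded the degrees
of the cohomology when the instability is not isolated.
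\newline

In Section~\ref{sec:alt} we locate the alternating cohomology of the multiple
points of an arbitrary perturbation, over every field. For stable perturbations of
mono-germs this is due to Houston \cite{H97}, and the use of perverse sheaves
follows \cite{LPZ}.

In Section~\ref{sec:res} we replace $Y_t$ by its simplicial resolution, as in
\cite{Va,Go}. The resolution has a filtered map to the simplex on $S$, which
remembers the branches. This map is what separates the low-dimensional spheres
from the rest.

Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. If
$\lambda$ is the largest integer below $p/(p-n)$, then
\[
Y_t\simeq N_t\vee\bigvee_{k=2}^{\lambda}\ \bigvee_{\mu_k}S^{\,p-(p-n-1)k-1},
\]
where $N_t$ is read off from the finitely many points with more than $\lambda$
preimages. The solution of Houston's problem is Corollary~\ref{cor:houston}.

In Section~\ref{sec:real} we find all the homotopy types that $N_t$ can have, and
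the dimensions in which every $Y_t$ is a wedge of spheres.
Section~\ref{sec:km} treats non-isolated instabilities, and
Section~\ref{sec:open} lists two questions.

\section{Alternating cohomology of a perturbation}\label{sec:alt}

\begin{notation}
Throughout, $f:(\CC^n,S)\to(\CC^p,0)$ is a finite germ with $1\leq n<p$. We put
\[
s=|S|,\quad c=p-n,\quad d_k=p-kc,\quad m_k=d_k+k-1,\quad
\lambda=\max\{k: d_k>0\}.
\]
Observe that $m_k$ does not increase with $k$. We write $\delta$ for the dimension
of the instability locus of $f$, with $\delta=0$ if it is empty. By the
Mather--Gaffney criterion, $\delta=0$ means that $f$ is $\eqA$-finite.
\end{notation}

Let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding of $f$. Choose a proper
representative $F:\mathcal U\to V\times T$ with finite fibres, such that
$F^{-1}(0)=S\times\{0\}$ and $\mathcal U$ has one component for each point of $S$.
Let $B$ be the closed ball of radius $\epsilon$ and take
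$0<|t|\ll\epsilon\ll1$. We call $f_t$ a \emph{perturbation} of $f$, and set
\[
X_t=f_t^{-1}(B),\qquad Y_t=f_t(X_t).
\]
We use the following standard properties of a small representative (see
\cite{MNB}).
\begin{enumerate}[(R1)]
\item $X_t$ is the disjoint union of $s$ compact contractible manifolds with
boundary $X_{t,i}$, $i\in S$, which we call the \emph{branches}. For $t=0$ they
are small sublevel sets of $|f|^2$, and their boundary is a regular level.
\item $F$ is a trivial unfolding near every point $(y,0)$ over which $f$ is
stable.
\item Over the stable points of $f_t$, the $k$-tuples of distinct points with the
same image form a manifold of dimension $d_k$, which is empty if $d_k<0$. If
$\delta=0$, each member of the family has finitely many instabilities. Hence its
points with at least $k$ preimages form a set of dimension at most
$\max(d_k,0)$.
\end{enumerate}

Let $F^{[k]}:\mathcal U^{[k]}\to V\times T$ be the $k$-fold fibre product of $F$,
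and define $X_t^{[k]}$ in the same way. The symmetric group $\Sigma_k$ acts on
them. By the \emph{diagonal} we mean the set of tuples with a repeated entry.

\begin{definition}
Let $R$ be a field. We denote by $\Tcal_k\subset F^{[k]}_*R$ the sheaf of locally
constant functions on $\mathcal U^{[k]}$ that vanish on the diagonal. We denote by
$\Acal_k\subset\Tcal_k$ the subsheaf on which $\Sigma_k$ acts by the sign.
\end{definition}

The stalk of $\Tcal_k$ at a point is the space of functions on the $k$-tuples of
distinct preimages, so it is a free $R[\Sigma_k]$-module. An element of the stalk
$(\Acal_k)_0$ is an alternating function on $k$-tuples of branches. It therefore
defines a section over $Y_t$, and we get a map
\[
\mathrm{sp}:(\Acal_k)_0\longrightarrow H^*(Y_t;\Acal_k),
\]
where the source is placed in degree zero.

We recall what we need about the middle perversity, normalised so that
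$R_M[\dim M]$ is perverse on a complex manifold $M$; see \cite[Chapter~5]{Di} and
\cite[Chapter~6]{Sch}. Nearby and vanishing cycles are related by the triangle
$\Kcal|_{t=0}\to\psi\Kcal\to\phi\Kcal$.
\begin{enumerate}[(P1)]
\item If $Z\subset M$ is the zero set of $r$ holomorphic functions, then
$R_Z\in\pD^{\geq\dim M-r}$.
\item Direct images by finite maps, $\psi[-1]$ and $\phi[-1]$ are $t$-exact.
\item A constructible sheaf whose support has dimension at most $a$ lies in
$\pD^{\leq a}$. The stalks of an object of $\pD^{\leq a}$ vanish in degrees above
$a$.
\item The stalks of an object of $\pD^{\geq a}$ whose support has dimension at
most $\delta$ vanish in degrees below $a-\delta$.
\end{enumerate}

\begin{proposition}\label{prop:alt}
For every field $R$ and every $k\geq1$:
\begin{enumerate}[\itshape(i)]
\item $\mathrm{sp}$ is bijective in degrees below $d_k-\delta$, and injective in
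degree $d_k-\delta$;
\item if $\delta=0$ and $d_k\geq0$, then $H^q(Y_t;\Acal_k)=0$ for $q>d_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first prove by induction that $\Tcal_k\in\pD^{\geq d_k+1}$. The space
$\mathcal U^{[k]}$ is defined by $(k-1)p$ equations in a manifold of dimension
$kn+1$, and $kn-(k-1)p=d_k$. So $F^{[k]}_*R\in\pD^{\geq d_k+1}$, by (P1) and (P2).
Stratify the diagonal by the partition of $\{1,\dots,k\}$ into sets of equal
entries. This gives $F^{[k]}_*R/\Tcal_k$ a finite filtration whose quotients are
sheaves $\Tcal_j$ with $j<k$. Since $d_j\geq d_k$, this quotient also lies in
$\pD^{\geq d_k+1}$, and the claim follows.

Hence $\phi\Tcal_k\in\pD^{\geq d_k}$. By (R2), it is supported on the instability
locus of $f$. By (P4), $H^q(\phi\Tcal_k)_0=0$ for $q<d_k-\delta$.

To pass to $\Acal_k$, take a resolution $L_\bullet$ of the sign representation by
finitely generated free $R[\Sigma_k]$-modules. The stalks of $\Tcal_k$ are free,
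and hence injective, over $R[\Sigma_k]$. So $\Hom_{\Sigma_k}(L_\bullet,\Tcal_k)$
gives an exact sequence of sheaves
\[
0\to\Acal_k\to\Tcal_k^{\oplus r_0}\to\Tcal_k^{\oplus r_1}\to\cdots.
\]
Let $\Kcal_i$ be the kernel at the $i$-th step, so that $\Kcal_0=\Acal_k$. For
$q<d_k-\delta$, the long exact sequences give
$H^q(\phi\Acal_k)_0\cong H^{q-i}(\phi\Kcal_i)_0$, which is zero for large $i$. Now
$H^q(\psi\Acal_k)_0=H^q(Y_t;\Acal_k)$, and the first map of the triangle is
$\mathrm{sp}$. This proves \emph{(i)}.

In \emph{(ii)}, the support of $\Acal_k$ has dimension at most $d_k+1$ by (R3).
Thus $\psi\Acal_k\in\pD^{\leq d_k}$, and we conclude by (P3).
\end{proof}

\section{The simplicial resolution and the branch map}\label{sec:res}

For a finite set $A$, let $\Delta(A)$ be the simplex with vertex set $A$. Let
$\Delta_k(A)$ be the union of its faces with at most $k$ vertices, and put
$P_k=\Delta_k(S)$. This complex is homotopy equivalent to a wedge of
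$\binom{s-1}{k}$ spheres of dimension $k-1$.

Choose a polynomial embedding $e$ of $\CC^n$ in a real vector space under which
every fibre of $f_t$ becomes affinely independent. A Veronese map of high degree
will do. Identify $\Delta(f_t^{-1}(y))$ with the convex hull of
$e(f_t^{-1}(y))$, and set
\[
W=\bigcup_{y\in Y_t}\{y\}\times\Delta\big(f_t^{-1}(y)\big),\qquad
W_k=\bigcup_{y\in Y_t}\{y\}\times\Delta_k\big(f_t^{-1}(y)\big).
\]
These are compact subanalytic sets, and $W_1\cong X_t$. The fibres of $W\to Y_t$
are simplices, so this map is a homotopy equivalence \cite{Sm}.

\begin{definition}
The \emph{branch map} $\rho:W\to\Delta(S)$ sends each vertex $x\in f_t^{-1}(y)$ to
the branch that contains it, and is affine on every simplex.
\end{definition}

The space $W_k$ is a quotient of $X_t^{[k]}\times\Delta^{k-1}$. So $\rho$ is
continuous, and $\rho(W_k)\subset P_k$. Triangulate $X_t^{[k]}$ equivariantly,
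with the diagonal as a subcomplex. Then $W_k$ is obtained from $W_{k-1}$ by
attaching one cell $\tau\times\Delta^{k-1}$ for each orbit of simplices $\tau$ not
contained in the diagonal. In particular,
\begin{equation}\label{eq:pi1}
\pi_1(W_{k-1})\to\pi_1(W_k)\quad\text{is surjective for }k\geq3.
\end{equation}

From now on homology has integer coefficients.

\begin{lemma}\label{lem:rel}
Let $k\geq2$, and consider
$\rho_*:H_q(W_k,W_{k-1})\to H_q(P_k,P_{k-1})$.
\begin{enumerate}[\itshape(i)]
\item It is bijective for $q<m_k-\delta$, and surjective for $q=m_k-\delta$.
\item If $d_k\geq\delta$, the images of any $k$ branches have a common point.
\item If $\delta=0$ and $k\leq\lambda$, then $H_q(W_k,W_{k-1})=0$ for
$q\neq k-1,m_k$, and $H_{m_k}(W_k,W_{k-1})$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $(W_k,W_{k-1})\to Y_t$ are pairs of consecutive skeleta of a
simplex. Their cohomology lies in degree $k-1$, where it consists of the
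alternating functions on $k$-tuples of distinct vertices. So the Leray spectral
sequence gives
\[
H^q(W_k,W_{k-1};R)\cong H^{q-k+1}(Y_t;\Acal_k),
\]
and identifies $\rho^*$ with $\mathrm{sp}$. Proposition~\ref{prop:alt} holds for
every field and all the groups are finitely generated. Thus \emph{(i)} and
\emph{(iii)} follow from the universal coefficient theorem.

If $d_k\geq\delta$, then $\mathrm{sp}$ is injective. Apply it to a non-zero
alternating function supported on the orderings of $k$ given branches. The
resulting section is not zero, which proves \emph{(ii)}.
\end{proof}

\begin{definition}
If $\delta=0$ and $2\leq k\leq\lambda$, we denote by $\mu_k=\mu_k(f_t)$ the rank
of $H_{m_k}(W_k,W_{k-1})$.
\end{definition}

\begin{remark}
These ranks can be computed without studying the action of $\Sigma_k$ on homology,
by the fixed point method used in \cite[Section~2]{GC} (see also \cite{Wa}). Over
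$\QQ$, the group $H^*(Y_t;\Acal_k)$ is the sign component of $H^*(X_t^{[k]})$. The
fixed set of a permutation $\sigma$ with $\ell(\sigma)$ cycles is
$X_t^{[\ell(\sigma)]}$. Hence, in any corank,
\[
(-1)^{d_k}\mu_k=\frac1{k!}\sum_{\sigma\in\Sigma_k}\sgn(\sigma)\,
\chi\big(X_t^{[\ell(\sigma)]}\big)-\binom sk.
\]
\end{remark}

We shall describe the spaces $W_k$ in the following terms.

\begin{definition}
Let $W'$ be a space with a map $\rho:W'\to P$ to a connected complex. We say that
$W'$ \emph{splits as} $P\vee Z$ if there is a homotopy equivalence
$P\vee Z\to W'$ whose restriction $\iota$ to $P$ satisfies $\rho\iota\simeq\id$.
\end{definition}

If $Z$ is $j$-connected, we may assume that it has no cells of dimensions
$1,\dots,j$. Then $\iota$ is surjective on $\pi_q$ for $q\leq j$, so $\rho$ is
bijective on these groups.

\begin{lemma}\label{lem:attach}
Suppose that $W'$ splits as $P\vee Z$, with $Z$ $j$-connected. Let $(L,L_0)$ be a
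finite CW pair with $\dim L_0\leq j$, and let $a:L_0\to W'$ be a map. Then
\[
W'\cup_aL\simeq(P\cup_{\rho a}L)\vee Z.
\]
\end{lemma}
\begin{proof}
By cellular approximation, $a\simeq\iota a'$ for some $a':L_0\to P$. Then
$a'\simeq\rho\iota a'\simeq\rho a$. Homotopic attaching maps give homotopy
equivalent spaces.
\end{proof}

The space $W_2$ is not simply connected when $s\geq3$, so we treat it by hand.

\begin{lemma}\label{lem:two}
If $d_2>\delta$, then $W_2$ splits as $P_2\vee Z$ with $Z$
$(m_2-\delta-1)$-connected. If $\delta=0$, we can take for $Z$ a wedge of $\mu_2$
spheres of dimension $m_2$.
\end{lemma}
\begin{proof}
For $i\in S$, let $W^i$ be the preimage in $W_2$ of the vertex $i$. Put
$D_{ij}=X_{t,i}\times_{Y_t}X_{t,j}$ for $i\neq j$. Then $W_2$ is the union of the
$W^i$ and of one cylinder $D_{ij}\times[0,1]$ for each pair $\{i,j\}$. The ends of
this cylinder are mapped to $X_{t,i}$ and $X_{t,j}$.

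Collapse each branch to a point. By (R1) this is a homotopy equivalence, and
$\rho$ descends to the quotient. The quotient consists of the spaces
$C_i=W^i/X_{t,i}$ and of the unreduced suspensions $\Sigma D_{ij}$, whose poles
are the base points of $C_i$ and $C_j$. Moreover,
\[
H_q(W_2,W_1)=\bigoplus_i\widetilde H_q(C_i)\oplus
\bigoplus_{\{i,j\}}H_{q-1}(D_{ij}).
\]
The map $\rho_*$ is zero on the first sum and is the augmentation on each term of
the second. Since $m_2-\delta\geq2$, Lemma~\ref{lem:rel} shows that every $D_{ij}$
is non-empty and connected. It also shows that $C_i$ and $\Sigma D_{ij}$ have no
reduced homology below degree $m_2-\delta$.

Thus $\Sigma D_{ij}$ is simply connected. We claim that $C_i$ is too. Its cell
structure gives a presentation of $\pi_1(C_i)$ with one generator $g_v$ for each
vertex $v=(x,x')$ of $X_{t,i}\times_{Y_t}X_{t,i}$. The relations are
$g_{(x',x)}=g_{(x,x')}^{-1}$, $g_v=1$ if $v$ is on the diagonal, and $g_v=g_w$ if
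$v$ and $w$ span an edge. Such a group is a free product of cyclic groups. Its
abelianisation $H_1(C_i)$ is zero, so it is trivial.

Finally, choose a point in each $D_{ij}$. The suspensions of these points are arcs
that form a copy of $P_2$, on which $\rho$ is the identity. Each $\Sigma D_{ij}$
is homotopy equivalent, relative to its arc, to the wedge of that arc with a copy
of itself. So $W_2$ splits with
$Z=\bigvee C_i\vee\bigvee\Sigma D_{ij}$, which has the stated connectivity by the
Hurewicz theorem. If $\delta=0$, its reduced homology is free and lies in degree
$m_2$, so it is a wedge of spheres.
\end{proof}

\section{The homotopy type of the image}\label{sec:main}

In this section $f$ is $\eqA$-finite. For $k\leq\lambda$ we write
\[
Z_k=\bigvee_{j=2}^k\ \bigvee_{\mu_j}S^{m_j},
\]
which is a point if $k=1$. All its spheres have dimension at least $m_k$, and
$m_k\geq k$.

\begin{proposition}\label{prop:split}
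For $2\leq k\leq\lambda$, the space $W_k$ splits as $P_k\vee Z_k$.
\end{proposition}
\begin{proof}
The case $k=2$ is Lemma~\ref{lem:two}. Let $k\geq3$ and assume the result for
$k-1$.

\emph{Step 1: adding the simplices of $P_k$.} Let $I\subset S$ have $k$ elements.
By Lemma~\ref{lem:rel}\emph{(ii)}, some point of $Y_t$ has a preimage in each
branch of $I$. These preimages span a simplex in $W_k$ that $\rho$ maps
homeomorphically onto $\Delta(I)$. Let $W_k'$ be the union of $W_{k-1}$ and one
such simplex for each $I$. Lemma~\ref{lem:attach}, with $j=k-2$, gives
\[
W_k'\simeq P_k\vee Z_{k-1}.
\]
Let $\iota$ be the inclusion of the first summand. It is bijective on $H_{k-1}$,
because the spheres of $Z_{k-1}$ have dimension at least $m_k\geq k$. For the same
reason $\rho:W_{k-1}\to P_{k-1}$ is bijective on $H_q$ for $q\leq k-1$. By
construction,
\begin{equation}\label{eq:same}
\rho_*:H_*(W_k',W_{k-1})\xrightarrow{\ \cong\ }H_*(P_k,P_{k-1}).
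\end{equation}
By the five lemma, $\rho:W'_k\to P_k$ is bijective on $H_{k-1}$. Since $P_k$ is
simply connected, $\rho\iota$ is a homotopy equivalence. After composing $\iota$
with its inverse, $W_k'$ splits as $P_k\vee Z_{k-1}$.

\emph{Step 2: the remaining classes are spherical.} The space $W_k'$ is simply
connected, and so is $W_k$ by \eqref{eq:pi1}. By \eqref{eq:same} and
Lemma~\ref{lem:rel}, $H_*(W_k,W_k')$ is free of rank $\mu_k$ and lies in degree
$m_k$. The relative Hurewicz theorem gives
\[
\pi_{m_k}(W_k,W_k')\cong H_{m_k}(W_k,W_k')\cong\ZZ^{\mu_k}.
\]
As $Z_{k-1}$ is $(m_k-1)$-connected, $\rho:W_k'\to P_k$ is injective on
$\pi_{m_k-1}$. But this map extends to $W_k$. Hence
$\pi_{m_k-1}(W_k')\to\pi_{m_k-1}(W_k)$ is injective, and therefore
$\pi_{m_k}(W_k)\to\pi_{m_k}(W_k,W_k')$ is surjective.

Lift a basis of the last group. This defines a map
$W_k'\vee\bigvee_{\mu_k}S^{m_k}\to W_k$ that extends the inclusion and is
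bijective on homology relative to $W_k'$. Both spaces are simply connected, so it
is a homotopy equivalence.
\end{proof}

It remains to add the points with more than $\lambda$ preimages. By (R3) they form
a finite set $E_t\subset Y_t$. We write $r_y=|f_t^{-1}(y)|$.

\begin{definition}
The \emph{branch complex} $N_t$ of the perturbation is obtained from $P_\lambda$
by attaching, for each $y\in E_t$, the simplex $\Delta(f_t^{-1}(y))$ along
$\Delta_\lambda(f_t^{-1}(y))$. The attaching map is the simplicial map that sends
each preimage to its branch. It need not be injective.
\end{definition}

Up to homotopy, the point $y$ adds $\binom{r_y-1}{\lambda}$ cells of dimension
$\lambda$ to $P_\lambda$.

\begin{theorem}\label{thm:main}
Let $f:(\CC^n,S)\to(\CC^p,0)$, $n<p$, be $\eqA$-finite, and let $f_t$ be any
perturbation of $f$. Then
\[
Y_t\simeq N_t\vee\bigvee_{k=2}^{\lambda}\ \bigvee_{\mu_k}S^{\,p-(p-n-1)k-1}.
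\]
\end{theorem}
\begin{proof}
We have $Y_t\simeq W$, and $W$ is obtained from $W_\lambda$ by attaching the
simplices $\Delta(f_t^{-1}(y))$, $y\in E_t$, along their $(\lambda-1)$-skeleta. If
$\lambda=1$, collapsing the branches gives $N_t$. If $\lambda\geq2$, then
$W_\lambda$ splits as $P_\lambda\vee Z_\lambda$ and $Z_\lambda$ is
$(\lambda-1)$-connected. Apply Lemma~\ref{lem:attach} with $j=\lambda-1$, and
observe that $m_k=p-(p-n-1)k-1$.
\end{proof}

\begin{corollary}\label{cor:houston}
The disentanglement of every $\eqA$-finite multi-germ
$(\CC^n,S)\to(\CC^p,0)$, $n<p$, is homotopy equivalent to a wedge of spheres. More
generally, for a perturbation $f_t$:
\begin{enumerate}[\itshape(i)]
\item if $c\nmid p$ and $E_t=\varnothing$, as happens when $f_t$ is stable, then
$N_t$ is a wedge of $\binom{s-1}{\lambda}$ spheres of dimension $\lambda-1$;
\item if $c\mid p$, or if $s\leq\lambda$, then $N_t$ is a wedge of
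\[
\sum_{y\in E_t}\binom{r_y-1}{\lambda}-\binom{s-1}{\lambda}
\]
spheres of dimension $\lambda$, whether $f_t$ is stable or not.
\end{enumerate}
\end{corollary}
\begin{proof}
If $c\nmid p$, then $d_{\lambda+1}<0$, so $E_t=\varnothing$ for stable $f_t$ by
(R3). If $E_t=\varnothing$, then $N_t=P_\lambda$. This gives \emph{(i)}.

In \emph{(ii)} we claim that $N_t$ is $(\lambda-1)$-connected. If $s\leq\lambda$,
this holds because $P_\lambda$ is a simplex. If $c\mid p$, then
$d_{\lambda+1}=0$, so the images of any $\lambda+1$ branches meet by
Lemma~\ref{lem:rel}\emph{(ii)}. The boundary of every $\lambda$-face of
$\Delta(S)$ is then null-homotopic in $N_t$, and coning off these boundaries makes
$P_\lambda$ $(\lambda-1)$-connected. Finally, a $(\lambda-1)$-connected complex of
dimension $\lambda$ is a wedge of $\lambda$-spheres, and the Euler characteristic
gives their number.
\end{proof}

\begin{remark}
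Outside the nice dimensions a stable perturbation need not exist, but the
corollary still applies to a generic one. Indeed, if $c\nmid p$, the parameters of
a versal unfolding for which some point has $\lambda+1$ preimages form a set of
positive codimension. Observe also that \emph{(ii)} covers all the perturbations
of a mono-germ.
\end{remark}

\section{Images that are not bouquets}\label{sec:real}

Assume that $c\nmid p$ and $\lambda\geq2$. Then $N_t$ is obtained from a wedge of
$(\lambda-1)$-spheres by attaching $\lambda$-cells. So it is homotopy equivalent
to $\Sigma^{\lambda-2}C$ for some finite connected $2$-complex $C$. (For
$\lambda\geq3$, the attaching map is determined by an integer matrix.) We now show
that there is no other restriction.

\begin{lemma}\label{lem:complete}
Let $C$ be a finite connected $2$-complex and let $j\geq2$. Then $\Sigma^{j-2}C$
is homotopy equivalent to a simplicial complex of dimension at most $j$ that
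contains $\Delta_j(A)$, where $A$ is its set of vertices.
\end{lemma}
\begin{proof}
For $j=2$ we may assume that $C$ is simplicial. If its graph is not complete,
there are two non-adjacent vertices $u,v$ with a common neighbour $w$. Adding the
edge $uv$ and the triangle $uvw$ does not change the homotopy type, and we repeat.

Now let $K$ be a solution for $j$, with vertex set $A$, and take two new vertices
$u,v$. The complex $(u*\Delta_{j+1}(A))\cup(v*K)$ is the union of two cones that
meet in $K$, so it is homotopy equivalent to $\Sigma K$. It contains every set of
at most $j+1$ vertices that does not contain both $u$ and $v$. Fix $w\in A$. For
each $G\subset A\setminus\{w\}$ with $|G|\leq j-1$, in order of increasing size,
add the faces $G\cup\{u,v\}$ and $G\cup\{u,v,w\}$. Each step is the inverse of an
elementary collapse, and the result is a solution for $j+1$.
\end{proof}

\begin{theorem}\label{thm:real}
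Suppose that $n<p<2n$ and that $p-n$ does not divide $p$. For every finite
connected $2$-complex $C$ there is an $\eqA$-finite multi-germ
$(\CC^n,S)\to(\CC^p,0)$, all of whose branches are immersions, that has a
perturbation with $Y_t\simeq N_t\simeq\Sigma^{\lambda-2}C$.
\end{theorem}
\begin{proof}
The hypotheses give $\lambda\geq2$, $\lambda c\leq p-1$ and
$(\lambda+1)c\geq p+1$. By Lemma~\ref{lem:complete}, we may replace
$\Sigma^{\lambda-2}C$ by a simplicial complex $K$ on a set $S$ with
$P_\lambda\subset K\subset P_{\lambda+1}$. Let $\mathcal F$ be its set of
$\lambda$-simplices, and choose distinct numbers $z_\sigma\in\CC$ for
$\sigma\in\mathcal F$.

Use coordinates $(z,w)\in\CC\times\CC^{p-1}$. Choose linear maps
$A_i:\CC^{p-1}\to\CC^c$, $i\in S$, such that $A_I=(A_i)_{i\in I}$ has maximal rank
for every $I\subset S$. Fix $D>|\mathcal F|$ and put
\[
g_i(z,t)=q_i(z,t)\prod_{i\in\sigma\in\mathcal F}(z-tz_\sigma),\qquad
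M_{i,t}=\{(z,w):A_iw=g_i(z,t)\}.
\]
Here $q_i:\CC^2\to\CC^c$ is a generic homogeneous map, of the degree that makes
$g_i$ homogeneous of degree $D$. Each $M_{i,t}$ is a graph over $\CC^n$, so these
manifolds define a multi-germ of embeddings $f$ and an unfolding $f_t$.

If $|I|\leq\lambda$, then $A_I$ is surjective. So the $M_{i,t}$ with $i\in I$ meet
transversely for every $t$, including $t=0$, and their intersection with $B$ is
contractible. Hence $H^*(Y_t;\Acal_k)$ lies in degree zero, and $\mu_k=0$, for
$2\leq k\leq\lambda$.

If $|I|=\lambda+1$, then $A_I$ is injective and its image has codimension at least
two. The $M_{i,t}$ with $i\in I$ have a common point over $z$ if, and only if,
\begin{equation}\label{eq:meet}
\big(g_i(z,t)\big)_{i\in I}\in\im A_I.
\end{equation}
For $(z,t)\neq(0,0)$ this depends only on $(z:t)\in\mathbb P^1$. At a point other
than the $(z_\sigma:1)$, the left-hand side takes all values as the $q_i$ vary. So
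\eqref{eq:meet} is a condition of codimension at least two on the $q_i$. Since
$\mathbb P^1$ has dimension one, for generic $q_i$ it holds at no such point.

At $(z_\sigma:1)$, the components with $i\in\sigma$ vanish and the others are
arbitrary. If $I\neq\sigma$, then
\[
\dim\ker A_{I\cap\sigma}=p-1-c\,|I\cap\sigma|<c\,|I\setminus\sigma|,
\]
so \eqref{eq:meet} fails for generic $q_i$. If $I=\sigma$, it holds, and $w=0$.

Consequently, away from the origin $f$ has only transverse intersections of
immersions. So it is stable there, and it is $\eqA$-finite. For $t\neq0$, the set
$E_t$ consists of the points $(tz_\sigma,0)$, and the branches through
$(tz_\sigma,0)$ are exactly those of $\sigma$. Thus $N_t=K$, and
Theorem~\ref{thm:main} gives $Y_t\simeq K$.
\end{proof}

\begin{corollary}
Let $n<p\leq2n$. The image of every perturbation of every $\eqA$-finite multi-germ
$(\CC^n,S)\to(\CC^p,0)$ is a wedge of spheres if, and only if, $p-n$ divides $p$.
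If $3n/2\leq p<2n$ and $p\neq3n/2$, every finitely presented group occurs as
$\pi_1(Y_t)$.
\end{corollary}
\begin{proof}
One implication is Corollary~\ref{cor:houston}\emph{(ii)}. For the other, take
$C=\mathbb{RP}^2$ in Theorem~\ref{thm:real}; then $H_{\lambda-1}(Y_t)=\ZZ/2$. In
the last statement $\lambda=2$ and $c\nmid p$, so we can take for $C$ a
presentation complex of the group.
\end{proof}

\section{Non-isolated instabilities}\label{sec:km}

We return to an arbitrary finite germ, with instability locus of dimension
$\delta$. Recall that a map is \emph{$a$-connected} if it is bijective on $\pi_q$
for $q<a$ and surjective on $\pi_a$. The next result is a homotopical counterpart
of the cohomological connectivity theorems of \cite{PZ,LPZ}.

\begin{theorem}\label{thm:km}
Suppose that no point has more than $\kappa$ preimages under $f_t$, where
$\kappa\geq2$. Then the map $Y_t\simeq W_\kappa\to P_\kappa$ is
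$(m_\kappa-\delta)$-connected. In particular, if $f$ is a mono-germ with
$p\leq2n$ and $f_t$ is stable, then $Y_t$ is
\[
\Big(p-(p-n-1)\Big\lfloor\frac{p}{p-n}\Big\rfloor-\delta-2\Big)\text{-connected.}
\]
\end{theorem}
\begin{proof}
Put $a=m_\kappa-\delta$, so that $m_k-\delta\geq a$ for $k\leq\kappa$. There is
nothing to prove if $a\leq0$. If $a=1$, then $d_2\geq\delta$, so the images of any
two branches meet. Hence $W_\kappa$ is connected and every edge loop of $P_\kappa$
lifts to it up to homotopy.

Let $a\geq2$. Then $d_2>\delta$, and $W_2$ splits as $P_2\vee Z$ with $Z$
$(a-1)$-connected, by Lemma~\ref{lem:two}. This settles the case $\kappa=2$.

If $\kappa\geq3$, then $d_3\geq\delta$, so the images of any three branches meet.
Add to $W_2$ one triangle of $W_3$ for each triple of branches. By
Lemma~\ref{lem:attach}, the result is homotopy equivalent to $P_3\vee Z$, which is
simply connected. So $W_\kappa$ is simply connected by \eqref{eq:pi1}, and so is
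$P_\kappa$. Starting from $W_1\simeq P_1$, Lemma~\ref{lem:rel}\emph{(i)} and the
five lemma show that $\rho:W_\kappa\to P_\kappa$ is bijective on $H_q$ for $q<a$
and surjective on $H_a$. We conclude by Whitehead's theorem.

For the last statement, take $\kappa=\lfloor p/c\rfloor$ and observe that
$P_\kappa$ is a point.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

For an isolated instability, the homotopy type of $Y_t$ is determined by the
numbers $\mu_k$ and by the branches that pass through the points of $E_t$. Only
these points can prevent $Y_t$ from being a wedge of spheres.

The splitting in Proposition~\ref{prop:split} involves choices, and we have not
related them to the variation of $t$.

\begin{oproblem}
Can the decomposition of Theorem~\ref{thm:main} be chosen so that the monodromy
around $t=0$ preserves each summand up to homotopy?
\end{oproblem}

When $\delta>0$, the pair $(W_k,W_{k-1})$ can have homology in several consecutive
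degrees, and Step~2 of the proof of Proposition~\ref{prop:split} does not apply.

\begin{oproblem}
Which homotopy types occur as images of stable perturbations of germs with a
one-dimensional instability locus?
\end{oproblem}

\end{document}
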